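# OPTIMAL LOWER BOUNDS ON THE PRIMORDIAL GRAVITATIONAL WAVE BACKGROUND IN STRING COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gravitons produced between a string driven inflationary stage and the radiation era, with no model for the transition. For any evolution of the scale factor and the dilaton, we prove that their energy density today is at least $(\pi^2/108)\,\omega_{\max}^4$, where $\omega_{\max}$ is the largest redshifted Hubble rate of the Einstein frame. If the radiation stage is exact from some time on, with redshifted Hubble rate $\omega_r$ at that time, the occupation numbers satisfy $\int_0^\infty \omega^{-2}\ln(1+1/n)\,d\omega\le 2\pi/\omega_r$. This raises the lower bound to $0.1134\ldots\,\omega_r^4$ and excludes an exponential end-point. We show that both constants are optimal among string driven backgrounds, and that the integral inequality is the only restriction on the spectrum in a finite band. The sudden transition computed by Infante and Sánchez gives the least possible low frequency amplitude. Its high frequency divergence disappears for every smooth transition.

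## 1. Introduction and Results

A time-dependent gravitational field creates gravitons from the vacuum [2,3]. They then travel freely, and their total energy is limited by nucleosynthesis and by the microwave background [4]. In string cosmology the dilaton takes part in the amplification [5]. The spectrum grows with frequency, so most of the energy comes from the exit from inflation, the least understood part of the evolution. The usual remedy is to cut the spectrum off where one graviton per mode is produced, and to assume exponential suppression beyond that point [6].

Infante and Sánchez [1] obtained a spectrum without free parameters for the String Driven background by taking the exit to be sudden. With the dilaton fully included, they found $\Omega_{GW}\propto\omega^{8/3}$ at low frequencies and $\Omega_{GW}\propto\omega^2$ at high frequencies, so the total energy is infinite. They left open the end-point of the spectrum and the effect of their non-smooth dilaton.

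Smoother transitions have been treated model by model, from Ford's estimate [7] to recent studies of the high frequency tail [8,9]. General upper bounds on Bogoliubov coefficients are also known [10].

The closest work on lower bounds is that of Ageeva and Stepanov [11]. Using the trace identities [12], they find the sharp lower bound on $\int k^2\ln(1+n_k)\,dk$ for a contraction of given depth and duration between static regions, and deduce a bound on the number density. They stress that the least logarithmic moment, the least number and the least energy are three different problems.

In this paper we solve the last two problems at fixed peak Hubble rate, and allow the non-static asymptotics that string cosmology requires. Set $\hbar=c=1$. Let $n_k$ be the number of gravitons per mode, $a_0$ the present scale factor, and
$$W=\frac{a'}{a}-\frac{\phi'}{2}$$
the conformal Hubble rate of the Einstein frame. Our results are the following.

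**(A)** For every evolution, with $W_{\max}=\sup|W|$,
$$W_{\max}\le\frac2\pi\int_0^\infty\arctan\sqrt{n_k}\;dk,\qquad \rho_{GW}\ge\frac{\pi^2}{108}\left(\frac{W_{\max}}{a_0}\right)^4. \tag{1.1}$$

**(B)** If the radiation stage is exact from a time at which $W=W_r$, then, whatever preceded it,
$$\int_0^\infty\ln\Big(1+\frac1{n_k}\Big)\frac{dk}{k^2}\le\frac{2\pi}{W_r},\qquad \rho_{GW}\ge\frac{B(\frac15,\frac35)^5}{64\pi^6}\left(\frac{W_r}{a_0}\right)^4, \tag{1.2}$$
where $B$ is Euler's beta function.

**(C)** Neither energy constant can be increased, even for backgrounds that are exactly string driven at early times and exactly radiation dominated at late times. Moreover, take any positive continuous spectrum on a finite band whose integral over that band satisfies the first inequality in (1.2) strictly. Then such backgrounds, with the given $W_r$, approximate it uniformly.

**(D)** Every transition gives the slope $\omega^{8/3}$ at low frequencies, with an amplitude at least that of [1] for the same two stages. A smooth transition gives a tail that falls faster than any power.

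The methods have precedents in other fields. The first inequality in (1.1) uses the phase of a Green function, as in the $\xi$ function method for Schrödinger operators, where that phase is estimated by the reflection coefficient [13]. Related sharp bounds are known for reflectionless Dirac operators [14]. The first inequality in (1.2) is the cosmological form of the Bode–Fano limit on impedance matching [15]. To our knowledge, the resulting graviton bounds and the optimality statements (C) are new.

Section 2 defines the backgrounds and Section 3 the spectrum. Section 4 proves (A) and (B), Section 5 proves (C), and Section 6 proves (D). Section 7 contains the conclusions.

## 2. String Driven Background with an Arbitrary Transition

In three spatial dimensions, each tensor polarization in the string frame obeys [5]
$$(z^2h')'+k^2z^2h=0,\qquad z=a\,e^{-\phi/2},\qquad W=z'/z, \tag{2.1}$$
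where a prime is a derivative in conformal time $\eta$.

The String Driven stage of [1] has $a\propto\tau^{-1/3}$ and $\phi=6\ln a+\text{const}$, with $\tau=\eta_I-\eta$. In the radiation stage, $a\propto\eta$ and the dilaton is constant. Thus
$$z=z_I\,\tau^{2/3}\quad(\eta\le\eta_1),\qquad\qquad z=z_{II}\,\eta\quad(\eta\ge\eta_r>0). \tag{2.2}$$
We write $\tau_1=\eta_I-\eta_1>0$ and $W_r=1/\eta_r$. The model of [1] is the case $\eta_1=\eta_r$, $\tau_1=\eta_r/3$, in which $W$ jumps from $-2W_r$ to $W_r$.

By a *history* we mean a real, piecewise continuous $W$ that, outside a bounded interval, is $C^1$ with $W\in L^2$ and $W'\in L^1$. Then $W$ is bounded and tends to zero at both ends. This covers power-law and asymptotically static backgrounds.

A history is *string driven* if (2.2) holds. Nothing further is assumed between $\eta_1$ and $\eta_r$. Every such $z$ comes from a string frame background: interpolate $a$ freely between the two stages and set $\phi=2\ln(a/z)$.

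As in [1], we take the vacuum in the remote past and leave aside the later production at the onset of matter domination.

## 3. Generation of Gravitational Waves

### 3.1 The Mode Equation

Put $\psi=zh$ and $\Pi=zh'$, and define
$$\mathcal A=\frac{k\psi+i\Pi}{\sqrt{2k}},\qquad \mathcal B=\frac{k\psi-i\Pi}{\sqrt{2k}}.$$
Equation (2.1) becomes $\mathcal A'=-ik\mathcal A+W\mathcal B$ and $\mathcal B'=ik\mathcal B+W\mathcal A$. Both amplitudes are continuous across jumps of $W$, which is the Full Dilaton matching of [1]. Their ratio $s=\mathcal B/\mathcal A$ satisfies
$$s'=W(1-s^2)+2iks. \tag{3.1}$$

We allow $\operatorname{Im}k\ge0$. Since
$$(|\mathcal A|^2-|\mathcal B|^2)'=2\operatorname{Im}k\,(|\mathcal A|^2+|\mathcal B|^2)\ge0,$$
the flow (3.1) maps the unit disc holomorphically into itself. By the Schwarz–Pick lemma, it does not increase the hyperbolic distance, denoted dist, with line element $|ds|/(1-|s|^2)$. For real $k$ it is an isometry.

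Let $\sigma(\eta)$ be any curve in the disc, with defect $e=\sigma'-W(1-\sigma^2)-2ik\sigma$. For a solution $s$ and $\eta_a<\eta_b$,
$$\operatorname{dist}(s,\sigma)\big|_{\eta_b}\le\operatorname{dist}(s,\sigma)\big|_{\eta_a}+\int_{\eta_a}^{\eta_b}\frac{|e|}{1-|\sigma|^2}\,d\eta. \tag{3.2}$$
To see this, transport each point $\sigma(\eta)$ to time $\eta_b$ by the flow. The resulting curve has hyperbolic speed at most $|e|/(1-|\sigma|^2)$.

We shall use $\sigma=0$, for which $e=-W$, and the adiabatic curves
$$\sigma_J=\sum_{j=1}^J\frac{c_j}{(2ik)^j},\qquad c_1=-W,\qquad c_{j+1}=c_j'+W\sum_{l+m=j}c_lc_m. \tag{3.3}$$
The defect of $\sigma_J$ is a sum of terms of order $k^{-J}$ and higher in $1/k$. Each term contains a derivative of $W$ or at least three factors of $W$. In particular, $\sigma_1=iW/2k$ has defect $iW'/2k-W^3/4k^2$, which is integrable near $\eta=\pm\infty$.

Start a solution on $\sigma_1$ at a time that tends to $-\infty$. By (3.2), these solutions converge, uniformly on $\{\operatorname{Im}k\ge0,\ |k|\ge k_0\}$ for each $k_0>0$. The limit $s_-(\eta,k)$ is the unique solution that vanishes as $\eta\to-\infty$. It is holomorphic for $\operatorname{Im}k>0$ and continuous up to real $k\ne0$. It satisfies $|s_-|<1$ and $s_-(\eta,-\bar k)=\overline{s_-(\eta,k)}$.

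Define $s_+(\eta,k)$ as the function $s_-(-\eta,k)$ of the time-reversed history $-W(-\eta)$. It has the same analytic properties. For real $k$, its conjugate $\bar s_+$ is the solution of (3.1) that vanishes as $\eta\to+\infty$.

For $k=i\kappa$ with $\kappa>0$, both functions are real, and
$$s_-(\eta)=\int_{-\infty}^\eta e^{-2\kappa(\eta-\eta')}\,W(1-s_-^2)\,d\eta'.$$
Hence $|s_-|\le W_{\max}/2\kappa$. Inserting this back, and arguing likewise for $s_+$, we find at every point of continuity of $W$
$$\lim_{\kappa\to\infty}2\kappa\,s_\mp(\eta,i\kappa)=\pm W(\eta). \tag{3.4}$$

### 3.2 The Power Spectrum

The initial vacuum is the solution $s_-$, normalized by $|\mathcal A|^2-|\mathcal B|^2=1$. Then $|\mathcal B|=\sinh\operatorname{dist}(s_-,0)$, and $n_k$ is the late time limit of $|\mathcal B|^2$. The distance between two solutions is constant, so at any time
$$n_k=\sinh^2r_k,\qquad r_k=\operatorname{dist}(s_-,\bar s_+). \tag{3.5}$$
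In particular, $n_k$ is invariant under time reversal.

With $\omega=k/a_0$ and two polarizations, the power spectrum is $P(\omega)=\omega^3n_k/\pi^2$, and $\Omega_{GW}=\omega P/\rho_c$. The total energy density and number density are
$$\rho_{GW}=\frac{M_3}{\pi^2a_0^4},\qquad N_{GW}=\frac{M_2}{\pi^2a_0^3},\qquad M_j=\int_0^\infty k^jn_k\,dk. \tag{3.6}$$

## 4. Bounds on the Power Spectrum

We use two standard facts [18]. A bounded harmonic function in a half-plane is the Poisson integral of its boundary values. If $R\not\equiv0$ is bounded and holomorphic there, then $\ln|R|$ is at most the Poisson integral of its boundary values.

### 4.1 The General Case

Fix a time at which $W$ is continuous, and set
$$G_-=\frac{1+is_-}{1-is_-},\qquad G_+=\frac{1-is_+}{1+is_+},\qquad G=\frac{G_-+G_+}{2}=\frac{1-s_-s_+}{(1-is_-)(1+is_+)}. \tag{4.1}$$
All three functions have positive real part.

For real $k$, the points $G_-$ and $\bar G_+$ are the images of $s_-$ and $\bar s_+$ under the same conformal map of the disc onto the right half-plane. In that half-plane, (3.5) reads
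$$\sqrt{n_k}=\frac{|G_--\bar G_+|}{2\sqrt{\operatorname{Re}G_-\operatorname{Re}G_+}}. \tag{4.2}$$
Now $|G_--\bar G_+|\ge|\operatorname{Im}(G_-+G_+)|$, and the denominator is at most $\operatorname{Re}(G_-+G_+)$. Therefore
$$|\arg G(k)|\le\arctan\sqrt{n_{|k|}}. \tag{4.3}$$

On the imaginary axis, $\arg G=\arctan s_--\arctan s_+$. By (3.4), $\kappa\arg G(i\kappa)\to W(\eta)$. Since $\arg G$ is bounded and harmonic, the Poisson formula gives
$$W(\eta)=\lim_{\kappa\to\infty}\frac1\pi\int_{-\infty}^\infty\frac{\kappa^2}{k^2+\kappa^2}\,\arg G(k)\,dk. \tag{4.4}$$
Combining (4.3) and (4.4) proves the first inequality in (1.1).

We now minimize $M_j$, for $j>1$, under this constraint. For $\lambda>0$, the function $k^jb^2-2\lambda^j\arctan b$ is convex in $b\ge0$. Its minimum is at the root $b_*(k)$ of
$$b_*(1+b_*^2)=(\lambda/k)^j. \tag{4.5}$$
Use $b_*$ as the integration variable, and let
$$B_j=2\int_0^\infty b^{-1/j}(1+b^2)^{-1-1/j}\,db=B\Big(\frac{j-1}{2j},\frac{j+3}{2j}\Big).$$
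Integration by parts gives
$$\int_0^\infty\arctan b_*\,dk=\frac{\lambda B_j}{2},\qquad\int_0^\infty k^jb_*^2\,dk=\frac{\lambda^{j+1}B_j}{j+1}.$$

Choose $\lambda=\pi W_{\max}/B_j$, so that the first integral equals $\pi W_{\max}/2$. The pointwise minimum property and the first inequality in (1.1) yield
$$k^j(n_k-b_*^2)\ge2\lambda^j\big(\arctan\sqrt{n_k}-\arctan b_*\big),\qquad \int_0^\infty\big(\arctan\sqrt{n_k}-\arctan b_*\big)\,dk\ge0.$$
Hence
$$M_j\ge\frac{(\pi W_{\max})^{j+1}}{(j+1)\,B_j^{\,j}}. \tag{4.6}$$
Since $B_3=B(\frac13,1)=3$, the energy and the number satisfy
$$M_3\ge\frac{\pi^4}{108}\,W_{\max}^4\simeq0.902\,W_{\max}^4,\qquad M_2\ge\frac{\pi^3\,W_{\max}^3}{3B(\frac14,\frac54)^2}\simeq0.752\,W_{\max}^3. \tag{4.7}$$
This completes the proof of (A).

The bound does not rely on modes outside the horizon. Modes with $k<k_0$ contribute at most $k_0$ to the right side of the first inequality in (1.1). So, for $k_0<W_{\max}$, eq. (4.6) holds for the modes $k>k_0$ alone, with $W_{\max}$ replaced by $W_{\max}-k_0$.

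### 4.2 The Exact Radiation Case

Suppose $W=1/\eta$ for $\eta\ge\eta_r$. In this stage $\psi=(\alpha e^{-ik\eta}+\beta e^{ik\eta})/\sqrt{2k}$, and $n_k=|\beta|^2$.

Put $\kappa=-ik$. Using $\psi'=W\psi+\Pi$ just after $\eta_r$, define
$$Y=\frac{\psi'}{\kappa\psi}=\frac{W_r}{\kappa}+\frac{1-s_-}{1+s_-},\qquad R=\frac{1-Y}{1+Y}. \tag{4.8}$$
For real $k$ we have $R=(\beta/\alpha)e^{2ik\eta_r}$, so $|R|^{-2}=1+1/n_k$.

For $\operatorname{Re}\kappa>0$, both terms of $Y$ have positive real part. Thus $R$ is holomorphic and $|R|<1$. For real $\kappa\in(0,W_r)$, both terms are positive and $Y>W_r/\kappa>1$, so
$$|R|\ge\frac{W_r-\kappa}{W_r+\kappa}.$$
The Poisson inequality for $\ln|R|$ then gives
$$\int_0^\infty\frac{\ln(1+1/n_k)}{k^2+\kappa^2}\,dk\le\frac\pi\kappa\ln\frac{W_r+\kappa}{W_r-\kappa}.$$
Letting $\kappa\to0$, monotone convergence yields
$$\mathcal C[n]\equiv\int_0^\infty\ln\Big(1+\frac1{n_k}\Big)\frac{dk}{k^2}\le\frac{2\pi}{W_r}. \tag{4.9}$$

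To bound the energy, note that $k^3n+\lambda^5k^{-2}\ln(1+1/n)$ is convex in $n>0$. Its minimum is at the root $n_*(k)$ of
$$n_*(1+n_*)=(\lambda/k)^5. \tag{4.10}$$
Let
$$B_*=\int_0^\infty[n(1+n)]^{-4/5}\,dn=B(\tfrac15,\tfrac35)\simeq5.872.$$
Integration by parts gives $\mathcal C[n_*]=B_*/\lambda$ and $M_3[n_*]=\lambda^4B_*/4$.

Choose $\lambda=B_*W_r/2\pi$, so that $\mathcal C[n_*]=2\pi/W_r\ge\mathcal C[n]$. Then $M_3[n]-M_3[n_*]\ge\lambda^5(\mathcal C[n_*]-\mathcal C[n])\ge0$. That is,
$$M_3\ge\frac{B_*^5}{64\pi^4}\,W_r^4\simeq1.120\,W_r^4. \tag{4.11}$$
This proves (B).

As a check, consider a sudden transition from de Sitter space to radiation. It has $W_{\max}=W_r$ and the familiar spectrum $n_k=W_r^4/4k^4$. The integrals $\int_0^\infty\arctan x^{-2}\,dx=\pi/\sqrt2$ and $\int_0^\infty x^{-2}\ln(1+x^4)\,dx=\sqrt2\,\pi$ show that it saturates the first inequality of both (1.1) and (1.2).

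### 4.3 The Bounds in Physical Units

The transition times used in [1] give $a_0\tau_1=\frac12\,10^{-20/3}$ s with $\tau_1=\eta_r/3$. Hence $\omega_r=W_r/a_0\simeq3.1\times10^6\ \mathrm{s}^{-1}$. With $H_0^{-1}=10^{17}$ s, eq. (4.11) gives
$$\rho_{GW}/\rho_c\gtrsim2.5\times10^{-27}$$
for every evolution leading to that radiation stage. If the string driven stage lasts until $\tau_1=\eta_r/3$, as in [1], then $W_{\max}\ge2W_r$. In that case (4.7) gives $\rho_{GW}/\rho_c\gtrsim3.3\times10^{-26}$.

Conversely, an observational limit on the energy now constrains the background. The standard limit is $h_0^2\rho_{GW}/\rho_c\le5.6\times10^{-6}\,\Delta N_{\rm eff}$ [4]. Taking $\Delta N_{\rm eff}\le0.3$, eq. (1.1) gives
$$\frac{W_{\max}}{2\pi a_0}\lesssim4.8\times10^{10}\ \mathrm{Hz}.$$
Earlier limits of this kind concern the frequency at which one graviton pair is produced [17]. This one applies to the Hubble rate itself and assumes no shape for the spectrum.

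## 5. Optimality of the Bounds

We first construct histories with prescribed rational spectra. We then attach the two stages (2.2) at an arbitrarily small cost in energy.

### 5.1 Histories with Rational Data

Rational inverse problems of this type are classical [16]. We give a direct proof of the version we need.

Put $p=-2ik$. Let $s(p)$ be a nonzero real rational function with $s(\infty)=0$ and $|s|<1$ for $\operatorname{Re}p\ge0$.

*There is a smooth real $W$ on $\eta\le0$, decaying exponentially with all its derivatives, such that $s_-(0,k)=s$ and $W(0)=\lim_{p\to\infty}ps$.*

Write $s=N/D$, where $D=\prod_{j=1}^m(p+\lambda_j)$ with $\operatorname{Re}\lambda_j>0$, and $\deg N<m$. Evolve these real polynomials backwards from $\eta=0$ by
$$D'=WN,\qquad N'=WD-pN,\qquad W=\text{coefficient of }p^{m-1}\text{ in }N. \tag{5.1}$$
The terms in $p^m$ cancel, so this is a closed system of ordinary differential equations for the coefficients. The ratio $N/D$ solves (3.1).

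Direct differentiation shows that
$$Q(p)=D(p)D(-p)-N(p)N(-p)$$
is conserved. On the imaginary axis, $Q=|D|^2-|N|^2>0$. No zero of $D$ can therefore reach that axis, and $\operatorname{Re}\lambda_j>0$ persists.

The coefficient of $p^{m-1}$ in the equation for $D$, and that of $p^{2m-2}$ in $Q$, give
$$\Big(\sum_j\lambda_j\Big)'=W^2,\qquad\sum_j(\operatorname{Re}\lambda_j)^2-\sum_j(\operatorname{Im}\lambda_j)^2-W^2=\text{const}.$$
For $\eta\le0$, the first relation bounds $\int W^2d\eta$ and every $\operatorname{Re}\lambda_j$. The second then bounds every $\operatorname{Im}\lambda_j$. So $D$ is bounded, and so is $N$, because $|N|<|D|$ on the imaginary axis. The solution thus exists for all $\eta\le0$, and all its derivatives are bounded.

Since $W\in L^2$, it follows that $W$ and its derivatives tend to zero as $\eta\to-\infty$. The coefficients of $N$ satisfy $N_{j-1}=WD_j-N_j'$, so they tend to zero in turn. Consequently $D$ converges to the unique monic factor in $Q=D_\infty(p)D_\infty(-p)$ with zeros in $\operatorname{Re}p<0$.

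Finally, the equation for $N$ is the linear system given by multiplication by $-p$ modulo $D$. Its matrix has eigenvalues $\lambda_j$, and converges to a matrix whose eigenvalues have positive real parts. Hence $N$ decays exponentially as $\eta\to-\infty$. By (5.1), so do all derivatives of $W$. Since $N/D\to0$, it equals $s_-$, which proves the claim.

### 5.2 Attaching the String Driven and Radiation Stages

Let a history be smooth near $-\infty$ and decay exponentially there with all its derivatives. Choose a smooth cutoff $\chi(y)$ equal to $1$ for $y\ge-1$ and to $0$ for $y\le-2$. For $0<\gamma\le1$ and large $L$, define
$$W_L=\chi(\eta/L)\,W+[1-\chi(\eta/L)]\,\gamma/\eta.$$
We claim that, with $C$ independent of $L$,
$$|r_k[W_L]-r_k[W]|\le\delta(kL),\qquad\delta(x)=\begin{cases}Cx^{-3},&x\ge1,\\ C+\gamma\ln(1/x),&x<1.\end{cases} \tag{5.2}$$

The two histories share the same $s_+$ at $\eta=-L$. By (3.5), it suffices to bound the distance between their functions $s_-$ at that time.

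Pass to the variables $y=\eta/L$ and $x=kL$. On $y\le-1$, both rescaled histories $w$ satisfy $|\partial_y^jw|\le C_j|y|^{-1-j}$, uniformly in $L$. They agree to all orders at $y=-1$.

- For large $x$, eq. (3.2) places both solutions within $Cx^{-3}$ of the same point $\sigma_3(-1)$.
- For bounded $x$, use $\sigma_1$ up to $y=-C'/x$, with $C'$ a large constant, and use $\sigma=0$ afterwards. The distance from the origin is then at most $C+\int_{-C'/x}^{-1}|w|\,dy$. This is bounded for $W$, and is at most $\gamma\ln(1/x)$ plus a constant for $W_L$.

This proves (5.2). In particular, the spectra converge uniformly on every finite band as $L\to\infty$. Moreover,
$$\sqrt{n_k[W_L]}\le e^{\delta(kL)}\sqrt{n_k[W]}+\sinh\delta(kL). \tag{5.3}$$
The last term has $\int k^3\sinh^2\delta(kL)\,dk=O(L^{-4})$. The factor $e^{2\delta(kL)}$ tends to $1$ and is bounded by $C(1+k^{-2\gamma})$. Minkowski's inequality and dominated convergence give
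$$\limsup_{L\to\infty}M_3[W_L]\le M_3[W]\qquad\text{if}\quad\int_0^\infty k^3(1+k^{-2\gamma})\,n_k[W]\,dk<\infty. \tag{5.4}$$

Assume $M_3[W]$ is finite. We need two cases.

- With $\gamma=2/3$, this attaches a string driven past. Condition (5.4) holds if $n_k=O(k^{-2})$ at small $k$.
- With $\gamma=1$, after time reversal, it attaches a radiation future. Condition (5.4) holds if $n_k$ is bounded, and the new spectrum is $O(k^{-2})$ at small $k$ by (5.3).

The second operation can therefore be followed by the first.

### 5.3 The General Case

Let $u=1/(1+k^2)$, let $T$ be a real polynomial positive on $[0,1]$, and put $b(k)=u^2T(u)$.

The even rational function $1+ib$ has no real zeros or poles. Collecting those in the lower half-plane, write $1+ib=g(k)g(-k)$ with $g(\infty)=1$. Define
$$G(k)=\frac{g(k)}{\overline{g(-\bar k)}},\qquad s=\frac{G-1}{i(G+1)}.$$
On the real axis, $G=(1+ib)/|g(-k)|^2$. Since $G$ is holomorphic in the closed upper half-plane and $G(\infty)=1$, we have $\operatorname{Re}G>0$ there. Also $G(-\bar k)=1/\overline{G(k)}$, which makes $s$ a real rational function of $p$.

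Section 5.1 now provides $W$ on $\eta\le0$. Extend it by $W(-\eta)=W(\eta)$. Changing the sign of $W$ in (3.1) changes the sign of $s$, so $s_+=-s_-$ at $\eta=0$. Hence $G_-=G_+=G$ in (4.1), and (4.2) and (4.4) give
$$n_k=b(k)^2,\qquad W(0)=\frac2\pi\int_0^\infty\arctan b\;dk. \tag{5.5}$$
These histories saturate the first inequality in (1.1).

Take continuous, compactly supported functions increasing to the solution $b_*$ of (4.5). By Weierstrass' theorem, each can be approximated by some $u^2T(u)$ with error at most $\epsilon u^2$. Along a suitable sequence, $\int\arctan b\,dk$ and $M_j$ (for $j=2$ or $3$) converge to their values for $b_*$. Both constants in (4.7) are therefore optimal.

The spectra (5.5) are bounded. By Section 5.2, we may attach both stages (2.2) without changing $W(0)$, and with an arbitrarily small increase of $M_3$. The constant $\pi^2/108$ is thus optimal among string driven histories too.

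### 5.4 The Exact Radiation Case

With $u$ and $T$ as above, prescribe
$$1/n_k=k^2(1+k^2)^2\,T(u). \tag{5.6}$$
The function $1+1/n_k$ is even, rational and positive. It therefore equals $|F(\kappa)|^2$ on the axis $\kappa=-ik$, where $F$ is real and rational, has no zeros or poles in $\operatorname{Re}\kappa\ge0$, and satisfies $F(0)=1$.

The function $F$ grows like $\kappa^3$. By the maximum principle, $|F|>1$ in the closed right half-plane except at $\kappa=0$. As $F$ is rational with no zeros there, the Poisson formula for $\ln|F|$ holds with equality. Letting $\kappa\to0$ in it gives $dF/d\kappa|_0=\mathcal C[n]/\pi$.

Set
$$W_r=\frac{2\pi}{\mathcal C[n]},\qquad Y=\frac{F+1}{F-1},\qquad Y_0=Y-\frac{W_r}{\kappa}.$$
The only pole of $Y$ in the closed right half-plane is at $\kappa=0$, with residue $W_r$. So $Y_0$ is regular there. On the imaginary axis,
$$\operatorname{Re}Y_0=\frac{|F|^2-1}{|F-1|^2}>0,$$
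and this remains true in the limit $\kappa\to0$ because $T(1)>0$. Also $Y_0(\infty)=1$.

Hence $s=(1-Y_0)/(1+Y_0)$ meets the conditions of Section 5.1, with $\lim ps=W_r$. Translate the resulting $W$ so that it ends at $\eta_r=1/W_r$, and continue it by $1/\eta$. This history is continuous, and (4.8) gives $R=-1/F$. It has exactly the spectrum (5.6) and saturates (4.9).

For the minimizer (4.10), the function $T_*=[n_*k^2(1+k^2)^2]^{-1}$ is continuous in $u\in[0,1]$. Indeed, it behaves as $k^{1/2}$ at small $k$ and as $k^{-1}$ at large $k$. Choose polynomials $T>T_*$ converging uniformly to it. Then $M_3[n]\le M_3[n_*]$, and $\mathcal C[n]\to\mathcal C[n_*]$ by dominated convergence. So $M_3/W_r^4$ approaches the constant in (4.11).

Since $n_k=O(k^{-2})$, Section 5.2 attaches a string driven past and leaves $W_r$ unchanged. This proves that (4.11) is optimal among string driven histories.

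Finally, let a positive continuous spectrum be given on a band $0<k_1\le k\le k_2$, with
$$\int_{k_1}^{k_2}\ln(1+1/n_k)\,\frac{dk}{k^2}<\frac{2\pi}{W_r}.$$
Equation (5.6) defines $T$ on the band. Extend it to a positive continuous function on $[0,1]$. The contribution to $\mathcal C$ from outside the band can take any positive value, so we may arrange $\mathcal C=2\pi/W_r$.

Approximate this function uniformly by polynomials, multiplying each by a constant close to $1$ to restore that equality. The construction above and Section 5.2 give string driven histories with the prescribed $W_r$, whose spectra converge uniformly on the band to the given one. This completes the proof of (C).

## 6. Asymptotic Behaviours of the Gravitational Wave Background

Throughout this section the history is string driven.

### 6.1 High Frequencies

If $W$ is smooth, (3.2) places both $s_-$ and $\bar s_+$ within $O(k^{-J})$ of $\sigma_J$. Thus $n_k=O(k^{-2J})$ for every $J$.

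If $W$ has a single jump $\Delta$ and is smooth on each side, apply the same argument with $\sigma_2$ on each side. It gives
$$n_k=\frac{\Delta^2}{4k^2}+O(k^{-3}). \tag{6.1}$$
In [1], $\Delta=3W_r=1/\tau_1$, and (6.1) reproduces the Full Dilaton law $\Omega_{GW}\propto\omega^2$ with its coefficient. This link between smoothness and decay is well known [7,8].

Equation (4.9) limits the decay in the other direction. A bound $n_k\le Ce^{-ck}$ at large $k$, with $c>0$, would make $\mathcal C[n]$ diverge, so it cannot hold. Restricting the integral in (4.9) to $k\ge k_1$ also gives, for every $k_1>0$,
$$\sup_{k\ge k_1}n_k\ge\frac1{e^{2\pi k_1/W_r}-1}. \tag{6.2}$$
The right side is a Planck distribution at the redshifted Gibbons–Hawking temperature of the onset of radiation.

### 6.2 Low Frequencies

For $\eta\le\eta_1$, the vacuum mode is $\psi=\frac12\sqrt{\pi\tau}\,H^{(1)}_{1/6}(k\tau)$. At small $k$,
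$$\psi=c_k\,\tau^{1/3}\,[1+O(k^{1/3})],\qquad|c_k|^2=\frac{\Gamma(1/6)^2}{4\pi}\Big(\frac2k\Big)^{1/3},$$
and this expansion may be differentiated. Its leading term is $zh_0$, where
$$h_0=\frac{c_kz_I}{3}\int_{-\infty}^\eta\frac{d\eta'}{z^2}$$
is the usual long wavelength solution of (2.1) [19].

The transfer matrix across the finite interval $[\eta_1,\eta_r]$ differs from its value at $k=0$ by $O(k^2)$. In the radiation stage we therefore have
$$\psi'(\eta_r^+)=\tfrac13\,c_k\,z_Iz_{II}\,I\,[1+O(k^{1/3})],\qquad I=\int_{-\infty}^\infty\frac{d\eta}{z^2}.$$
Since $n_k=|\psi'+ik\psi|^2/2k$,
$$n_k=\frac{2^{1/3}\,\Gamma(7/6)^2}{2\pi}\,(z_Iz_{II}I)^2\,k^{-4/3}\,[1+O(k^{1/3})]. \tag{6.3}$$

The transition enters only through the number $z_Iz_{II}I$. Drop its positive contribution to $I$ and use the inequality of arithmetic and geometric means:
$$z_Iz_{II}I\ge\frac{3z_{II}}{z_I\tau_1^{1/3}}+\frac{z_I}{z_{II}\eta_r}\ge2\left(\frac{3}{\tau_1^{1/3}\eta_r}\right)^{1/2}.$$
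It follows that
$$\lim_{k\to0}k^{4/3}n_k\ge\frac{6\cdot2^{1/3}\,\Gamma(7/6)^2}{\pi\,\tau_1^{1/3}\,\eta_r}. \tag{6.4}$$

Equality requires $\eta_1=\eta_r$ and equality of the two terms. By continuity of $z$, the latter means $\tau_1=\eta_r/3$. These are exactly the matching conditions of [1], and for them (6.4) equals the Full Dilaton coefficient found there. No transition between stages with those values of $\tau_1$ and $\eta_r$ gives a smaller amplitude. This completes the proof of (D).

| | Sudden transition [1] | Arbitrary transition |
|---|---|---|
| Low frequencies | $\Omega_{GW}\propto\omega^{8/3}$ | Same slope, amplitude no smaller |
| Finite band | Hankel function formula | Restricted only by (4.9), at given $W_r$ |
| High frequencies | $\Omega_{GW}\propto\omega^2$ | Below every power if smooth, never exponentially cut off |
| Total energy | Infinite | At least $0.1134\ldots\,\omega_r^4$, optimal |

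*Table 1. The String Driven spectrum with the dilaton fully included.*

## 7. Discussion and Conclusions

We have found the least energy that a gravitational wave background of vacuum origin can carry, given either the peak Hubble rate or the Hubble rate at the onset of radiation. The bounds hold for any exit from the string driven stage on which (2.1) is valid.

The results concern linear perturbations on a prescribed background. We have not solved the string equations through the exit. A particular dynamics may produce much more than the minimum, and we do not claim that the histories of Section 5 solve any particular string action.

### 7.1 The Dilaton Role

The dilaton enters the spectrum only through $z$. Reference [1] concluded that a consistent Brans–Dicke treatment of such inflationary stages must give an increasing spectrum. This is true at low frequencies, by (6.3). At high frequencies, the growth found there comes from the jump of $\phi'$. On a finite band, (C) shows that the spectrum can decrease or have any other continuous shape.

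An exponential end-point is not an exact alternative either, as long as the transition finishes at a finite time. Exponential suppression, as in the smooth examples of [8], requires the radiation law to be reached only asymptotically. In that case (B) does not apply, but (A) does, with a constant about 20% smaller.

### 7.2 String and No-String Cosmologies

The proofs of (A) and (B) do not use the string driven stage. They apply equally to ordinary inflation, pre-big bang models and bounces. A time-dependent tensor speed $c_T>0$, without dispersion, is included by using $\int c_T\,d\eta$ as the time and $z\sqrt{c_T}$ in place of $z$, as in [11].

It is instructive to compare with the trace identity used in [11]. For smooth, rapidly decaying $W$ it gives
$$\int_0^\infty k^2\ln(1+n_k)\,dk=\frac\pi8\int(W'^2+W^4)\,d\eta\ge\frac\pi4\int W^2|W'|\,d\eta\ge\frac\pi6\,W_{\max}^3.$$
This implies $M_2\ge0.52\,W_{\max}^3$. Minimizing the energy under the same constraint leads to $n_k=\max(\lambda/k-1,0)$ and to $M_3\ge0.65\,W_{\max}^4$. The optimal constants in (4.7) are $0.752$ and $0.902$, so this moment does not determine them.

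Reference [11] fixes the depth and duration of a contraction, while we fix a Hubble rate. The least energy at fixed depth and duration is a separate problem, which we have not solved.

## References

[1] M. P. Infante and N. Sánchez, *The primordial gravitational wave background in string cosmology*, hep-th/9907185.

[2] L. P. Grishchuk, Sov. Phys. JETP **40**, 409 (1975).

[3] A. A. Starobinsky, JETP Lett. **30**, 682 (1979).

[4] C. Caprini and D. G. Figueroa, Class. Quantum Grav. **35**, 163001 (2018).

[5] M. Gasperini and M. Giovannini, Phys. Rev. D **47**, 1519 (1993).

[6] R. Brustein, M. Gasperini and G. Veneziano, Phys. Rev. D **55**, 3882 (1997).

[7] L. H. Ford, Phys. Rev. D **35**, 2955 (1987).

[8] A. Hoory, J. Martin, A. Paul and L. Sriramkumar, *Primary gravitational waves at high frequencies II: Emergence of the exponential cut-off in the power spectrum*, arXiv:2605.18286.

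[9] Y. Wang, Q.-f. Wu and X.-J. Xu, *A unified Bogoliubov approach to primordial gravitational waves: From inflation to reheating*, arXiv:2604.17478.

[10] M. Visser, Phys. Rev. A **59**, 427 (1999); P. Boonserm, arXiv:0907.0045.

[11] Y. A. Ageeva and M. A. Stepanov, *Cosmological spectroscopy: From KdV invariants to universal bounds on graviton production*, arXiv:2612.00124.

[12] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971).

[13] F. Gesztesy and B. Simon, Acta Math. **176**, 49 (1996); F. Gesztesy, H. Holden and B. Simon, Commun. Math. Phys. **168**, 137 (1995).

[14] C. Remling and J. Zeng, *Reflectionless Dirac operators and canonical systems*, arXiv:2410.20218.

[15] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945); R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[16] D. Alpay and I. Gohberg, J. Differential Equations **118**, 1 (1995).

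[17] M. Giovannini, *The maximal frequency of cosmic gravitons*, arXiv:2311.17725.

[18] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chapters I and II.

[19] M. Gasperini and G. Veneziano, Phys. Rep. **373**, 1 (2003).
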